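\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\title{Potentially planar degree sequences:\\ when Euler's inequality suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hakimi's problem of 1963 asks for the degree sequences of simple planar graphs. Zhang and Tian recently proved that recognizing them is NP-complete. We show that, unless many entries equal three, the answer is Euler's inequality and the bound on the maximum degree, up to an absolute constant $C$. In particular, every list of length $n$ with even sum at most $6n-C$ and all entries between $4$ and $n-C$ has a simple planar realization. The earlier general bounds on the sum stop at $4n$. The full condition admits ones, twos and threes, and its coefficients are best possible. If threes are few and each of $5,6,7$ occurs at least $C$ times, the loss in the sum disappears: parity and Euler's inequality are necessary and sufficient. In this range they also characterize the face sizes of convex polyhedra. All the realizations can be built in linear time.
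\end{abstract}

\section{Introduction}
A list of positive integers is \emph{planaric} if it is the degree sequence of a simple planar graph. Hakimi asked in 1963 for a description of these lists~\cite[Appendix~IV, Problem~35]{bm}, and Chv\'atal asked for a planar analogue of the Erd\H{o}s--Gallai theorem~\cite[Problem~24]{ckk}. We give such an analogue, up to an absolute constant, for lists without too many threes. Let $d$ have length $n$, sum $S$ and maximum $\Delta$. Write $n_k$ and $n_{\ge k}$ for the numbers of entries equal to $k$ and at least $k$, and put
\[
 E=n_1+2n_2+\sum_{k\ge3}(6-k)n_k=6n-4n_1-2n_2-S,
 \qquad W=\tfrac12n_5+n_{\ge6}-n_3 .
\]
When $n_{\ge3}\ge3$, a planaric list satisfies \emph{Euler's inequality} $E\ge12$. The icosahedron realizes twelve fives, written $(5^{12})$, with equality. The list $(5^{14})$ satisfies the inequality strictly and is not planaric~\cite{owens}.

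Owens~\cite{owens} classified the regular planaric lists, and Schmeichel and Hakimi~\cite{sh} treated most lists whose entries differ by at most two. For unrestricted degrees, Bar-Noy et al.~\cite{bn} proved that a graphic list with $S\le4n-4-2n_1$ is planaric. In our notation this requires $E\ge2n_{\ge3}+4$. Zhang and Tian~\cite{zt} classified the next two even sums and proved that recognition is strongly NP-complete at $E=12$. In the lists built by their reduction the threes outnumber all other entries. Without many threes, a constant slack in Euler's inequality can replace the linear one.

\begin{theorem}\label{th:slack}
There is an absolute constant $C$ such that every list with even sum and
\[
 \Delta\le n-C,\qquad E\ge C,\qquad n_3\le E+\tfrac12n_5+n_{\ge6}-C
\]
is planaric.
\end{theorem}

If $W\ge0$, and in particular if there are no threes, the last condition follows from the second. The theorem then matches the necessary conditions $\Delta\le n-1$ and $E\ge12$ up to a constant. None of the three coefficients on the right of the last condition can be increased (Section~\ref{sec:necessary}). A bounded supply of fives, sixes and sevens closes the gap in the degree sum.

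\begin{theorem}\label{th:exact}
There is an absolute constant $C$ with the following property. Suppose that
\[
 \Delta\le n-C,\qquad n_5,n_6,n_7\ge C,\qquad n_3\le\tfrac12n_5+n_{\ge6}-C .
\]
Then $d$ is planaric if and only if $S$ is even and $E\ge12$. In that case, if $n_1=n_2=0$, it has a $3$-connected planar realization.
\end{theorem}

Both proofs construct a realization in $O(n)$ time on a word RAM. The criterion of Theorem~\ref{th:exact} is affine in the multiplicities and covers almost all lists of minimum degree at least four and sum $6n-12$ (Corollary~\ref{cor:almost}).

By Steinitz's theorem and duality, Theorem~\ref{th:exact} also decides which lists in its range are the face sizes of a convex polyhedron. At $E=12$, Eberhard~\cite{eb} realized any list with entries at least three after changing the number of sixes. Fisher~\cite{fisher} gave a linear bound on that number, and DeVos et al.~\cite{dgms} added fives and sevens instead. The closest exact result is Gr\"unbaum's theorem~\cite{gr68} that a list with minimum degree five, $E=12$ and $n_6\ge8$ is realizable. Theorem~\ref{th:exact} admits threes and fours and every value of $E$.

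The proofs grow a bounded number of triangulated tubes, which place all but boundedly many of the entries above five (Section~\ref{sec:partial}). A small reserve of vertices then repairs their ends (Section~\ref{sec:complete}). Several local devices come from earlier work. In determining how many twos can be needed to make a graphic list of sum $6n-12$ planaric, Zhang and Tian~\cite{zt2} attach twos and pairs of threes along edges, insert fours by subdividing an edge between two triangles, and cone the square of a path. Third powers of paths appear in~\cite{zt}. Surrounding a large face by pentagons and closing a patch by nested rings are familiar from Eberhard-type constructions~\cite{gr68,dgms,csz}.

\section{Necessary conditions and sharpness}\label{sec:necessary}
The following edge counts are of the kind used by Chv\'atal~\cite{chv}.

\begin{proposition}\label{prop:necessary}
A planaric list with $n_{\ge3}\ge3$ satisfies $E\ge12$ and $n_3\le E+2n_{\ge5}$.
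\end{proposition}
\begin{proof}
The vertices of degree at least three span at most $3n_{\ge3}-6$ edges and meet at most $n_1+2n_2$ others. This gives $E\ge12$.

Let $K$ consist of the $q$ vertices of degree at least five. It spans at most $3q$ edges. If $m$ other vertices have at least three neighbours in $K$, the bipartite planar bound allows them at most $2m+2q$ edges to $K$. The degrees on $K$ therefore sum to at most $8q+n_1+2(n_2+n_3+n_4)$, which is the second inequality.
\end{proof}

\begin{proposition}\label{prop:sharp}
Fix $b$ and $k\in\{5,6\}$. If a planaric list with minimum degree at least three has $E\le b$ and at most $b$ entries other than $3$ and $k$, then $n_3\le\frac12(k-4)n_k+O_b(1)$.
\end{proposition}
\begin{proof}
Adding $(E-12)/2$ edges and enlarging $b$, we may assume that the realization is a triangulation $G$. Let $X$ be its set of vertices of degree other than $3$ and $k$. In a triangulation of order greater than four the cubic vertices are independent. Deleting those of $G$ leaves a triangulation $G'$, and we may assume that $G'$ has at least six vertices. A cubic vertex spans a face with any two of its neighbours. Hence, in either triangulation, at most $|X|^2$ cubic vertices have two neighbours in $X$.

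Suppose that a vertex $v$ of degree $k$ has more than $k-4$ cubic neighbours in $G$. Then $v$ is cubic in $G'$ and $k-3$ of its three faces there contained a deleted vertex. Each neighbour of $v$ in $G'-X$ thus has degree at most four in $G'$. Two such neighbours would be adjacent vertices of degree at most three in the triangulation $G'-v$. So $v$ has two neighbours in $X$. Counting the edges of $G$ between degrees $3$ and $k$ now gives $2n_3\le(k-4)n_k+O_b(1)$.
\end{proof}

Take $x$ threes, $y$ copies of $k$, a fixed number of further fives, sixes and sevens, and four nearly equal large entries chosen to give $E$ a prescribed even value. Each large entry is at most $3n/4+O(1)$. If $x/y$ is fixed above $(k-4)/2$, Proposition~\ref{prop:sharp} excludes all sufficiently long such lists. The coefficients of $n_5$ and $n_{\ge6}$ are therefore best possible in both theorems. For the coefficient of $E$, take $x$ threes and four nearly equal large entries with $E=\theta x+O(1)$, where $0<\theta<1$, and apply Proposition~\ref{prop:necessary}.

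\section{Placing the large entries}\label{sec:partial}
\subsection{Holes and poles}
From now on all implied constants are absolute. We treat each entry as a vertex and call its value the \emph{target}. For a set $U$ of vertices, $E(U)$, $W(U)$ and $n_k(U)$ refer to its list of targets.

A \emph{partial realization} consists of a simple plane graph, the \emph{skeleton}, together with \emph{attachments}. An attachment is a leaf at a skeleton vertex, a two joined to both ends of a skeleton edge, or a \emph{pair} of adjacent threes, each joined to both ends of a skeleton edge. Attachments preserve planarity, so we draw them only at the end. Some faces of the skeleton, including the outer face, are marked as \emph{holes}, and all other faces are triangles. Each corner of a hole carries a positive integer, its \emph{residual}. At every skeleton vertex, the degree (with attachments) and the residuals add up to the target. The skeleton may contain \emph{auxiliary} vertices of target six that do not belong to the list. We write $U$ for the set of unplaced entries and $\rho$ for the sum of all residuals.

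A \emph{pole} is a corner with residual greater than $20$. A boundary walk with residuals $r_i$ is \emph{open} if no two consecutive residuals equal one and $\sum_i(r_i-1)\ge3$. A partial realization is \emph{sound} if the following conditions hold.
\begin{itemize}
\item The skeleton has minimum degree at least two, and each component bounds a hole other than the outer face.
\item Every boundary walk of a hole is open. Every bounded hole is a disk with even total residual.
\item All poles lie on the outer face, at distinct vertices.
\end{itemize}

\begin{proposition}\label{prop:partial}
Suppose $\Delta\le n$, $E\ge0$ and $E+W\ge0$. Then $d$ has a sound partial realization with the following properties.
\begin{enumerate}
\item There are $O(1)$ auxiliary vertices and $O(1)$ corners of holes.
\item Every unplaced target is $O(1)$, and all but $O(1)$ of them are at most five.
\item All residuals are $O(1)$, except possibly at one \emph{exceptional} pole. If this pole exists, its residual is at most $|U|+O(1)$, and all but $O(1)$ unplaced targets lie in $\{2,3,4\}$.
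\item If $W\ge0$, no pair is attached and $E(U)-\rho=E+O(1)$.
\end{enumerate}
\end{proposition}

\subsection{Growing a tube from a triangle}\label{sec:tubes}
A \emph{tube} grows from a triangle $cba$ on the outer face, its \emph{front}. The residuals $(x,y,z)$ at $c,b,a$ form its \emph{state}, and we may reorder them. Join a new vertex $v$ of target $k$ to all three front vertices, closing the faces $cbv$ and $cav$. The new front is $bav$. We may also \emph{stack} a three in $cav$, or one in each closed face, by joining it to the three corners. The three possible steps are
\begin{align*}
 P_k&:\ (1,y,z)\longmapsto(y-1,\,z-1,\,k-3),\\
 Q_k&:\ (2,y,z)\longmapsto(y-1,\,z-2,\,k-4),\\
 R_k&:\ (3,y,z)\longmapsto(y-2,\,z-2,\,k-5).
\end{align*}
They use zero, one and two threes respectively, and each completes $c$.

Let $w$ be the three stacked by $Q_k$. The edge $cw$ lies in the faces $cwa$ and $cwv$, and we call it a \emph{channel} between $a$ and $v$ (Figure~\ref{fig:steps}). Subdivide it and join the new vertex to $a$ and $v$. This places a four and lowers their residuals by one each. Alternatively, subdivide it twice in this way and stack a three on either side of the middle edge. This places two fives and a three, and lowers the two residuals by two and three in either order. The new edge at $w$ is again a channel.

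\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=.95,line join=round]
\foreach \p/\s in {0/0,1/4.3,2/8.6}{
\begin{scope}[xshift=\s cm]
\coordinate (a) at (-1.5,0);\coordinate (b) at (1.5,0);
\coordinate (c) at (0,2.5);\coordinate (v) at (.25,.8);
\coordinate (w) at (-.45,.85);\coordinate (x) at (-.25,1.58);
\fill[black!12] (a)--(b)--(v)--cycle;
\draw (a)--(b)--(c)--cycle (a)--(v)--(b) (v)--(c);
\foreach \i in {a,b,c,v}{\fill (\i) circle (1.7pt);}
\node[below] at (a){$a$};\node[below] at (b){$b$};
\node[above] at (c){$c$};\node[above right] at (v){$v$};
\ifnum\p>0 \draw (a)--(w)--(v) (w)--(c);\draw[fill=white] (w) circle (2.2pt);\fi
\ifnum\p>1 \draw (a)--(x)--(v);\fill (x) circle (1.7pt);\fi
\end{scope}}
\end{tikzpicture}
\caption{The steps $P_k$ and $Q_k$, and a four inserted in the channel. The open circle is the three $w$. The hole beyond the new front is drawn inside and shaded.}\label{fig:steps}
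\end{figure}

To start a tube, draw in the outer face a triangle on two auxiliary vertices and a \emph{lead} vertex. Its interior is a hole. In a \emph{plain start} the auxiliary vertices have outer residuals $1,2$ and inner residuals $3,2$. In a \emph{cubic start} these are $2,3$ and $2,1$. If the lead is a new vertex of target $k$, give it inner residual one or three respectively. The state is then $(1,2,k-3)$ or $(2,3,k-5)$.

We may instead draw the triangle in the corner of a pole, with the vertex of the pole as lead. This divides the corner into three. The inner one receives residual five and one outer corner receives four. The other keeps the remaining $z\ge10$ units, and all later edges of the tube at this vertex are charged to it. In every case the new bounded hole is open and has even total residual.

Table~\ref{tab:runs} lists the constructions we need, which we call \emph{runs}. Some of them place the unplaced vertices of a \emph{class}. Each draws on a fixed \emph{supply} of small targets. A target $k\le10$ is \emph{available} if $n_k(U)\ge10$, and \emph{scarce} otherwise. The \emph{apex} is a pole that will be chosen in Section~\ref{sec:schedule}.

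\begin{table}[htbp]\centering
\caption{The runs. In each row one supply is chosen for the whole run.}\label{tab:runs}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Run&Starts at&Class&Supply\\
\midrule
A1&---&---&$\{3,9\}$ or $\{3,10\}$\\
A2&---&targets $\ge11$&$3$ and one of $1,2,4,5,6,7,8$, pairs\\
A3&the apex&targets $\ge8$ of one parity&$3$ and one of $2,4,5,6$, pairs\\
A4&two poles&---&$3$ and one of $2,4,5,6$, pairs\\
A5&one pole&---&$3$ and one of $1,7,8$\\
\midrule
B1&---&---&$\{6\}$, $\{3,7\}$ or $\{3,8\}$\\
B2&---&targets $\ge7$&one of $1,2,4,5$\\
B3&the apex&targets $\ge6$&$2$ or $4$\\
B4&two poles&---&$2$ or $4$\\
B5&one pole&---&$\{1\}$, $\{5\}$ or $\{3,6\}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:runs}
In a sound partial realization, each run can be started and continued as long as its supply is available, its class (if any) is nonempty, and the corners at which it starts are poles. If there are at least two poles, one of the poles of A4 or B4 may be prescribed. The runs have the following properties.
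\begin{enumerate}
\item The start and each step place $O(1)$ vertices and preserve soundness. Each step places at least one vertex.
\item A whole run adds $O(1)$ auxiliary vertices and corners of holes. It leaves at most three new poles, and none if it places no target above ten.
\item The vertices placed by an A-run outside pairs form a set $V$ with $W(V)\le O(1)$.
\item Call a run \emph{central} if it starts at a pole and is not A5 with eights. A central run that places $m$ vertices lowers the residual of the prescribed pole by $m+O(1)$.
\end{enumerate}
\end{lemma}
The constructions are given in Appendix~\ref{app:runs}. Property~3 explains the weights in $W$: every vertex of target at least six carries a stacked three, and two fives carry one between them.

\subsection{Ordering the runs}\label{sec:schedule}
\begin{proof}[Proof of Proposition~\ref{prop:partial}]
Begin with the empty skeleton. In the first phase perform A-runs until none can start. In the second phase do the same with B-runs. Pairs are available until the first moment at which $W(U)\ge0$, and never afterwards.

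Suppose that at some moment, possibly the first, an unplaced target or a residual is at least $\max\{|U|,30\}$. The first time this happens, choose one such vertex or corner. If it is an unplaced vertex, make it the lead of a plain start and take its outer corner. The chosen pole is the apex. From then on we allow only runs that are central at the apex.

A run stops when its class is exhausted, when a pole at which it started ceases to be a pole, when any target or the pairs cease to be available, or when the apex appears. If the apex ceases to be a pole, the whole process stops.

\smallskip\noindent\emph{The invariants.}
Apart from the loss of an ordinary pole, each stopping event occurs at most once, and there are boundedly many such events. Only the runs A2, A3, B2 and B3 can leave new poles, and they do not stop through the loss of an ordinary pole. So there are $O(1)$ poles to lose and $O(1)$ runs in all. This proves the first assertion.

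When the apex appears, its residual is $|U|+O(1)$. This follows from $\Delta\le n$ at the first moment, and otherwise from the bounded size of the preceding step. Lemma~\ref{lem:runs}(4) preserves the estimate:
\begin{equation}\label{eq:apex}
 \text{the residual of the apex is }|U|+O(1).
\end{equation}

Let $t$ be the number of pairs attached so far. The skeleton is triangulated outside holes of bounded total length, so Euler's formula gives $\sum_v(6-\deg v)=O(1)$ on it. A leaf contributes one to $E$ and uses one unit of degree on the skeleton. For a two both numbers are two, and for a pair they are six and four. Hence
\begin{equation}\label{eq:euler}
 E(U)-\rho=E-2t+O(1).
\end{equation}
If $W\ge0$, pairs are never available, which proves the fourth assertion. If $t>0$, then $W(U)<0$ just before the last pair was attached. Lemma~\ref{lem:runs}(3) gives $W\le-2t+O(1)$, so $E-2t\ge E+W-O(1)$. Whether or not $t=0$, the hypotheses now give
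\begin{equation}\label{eq:budget}
 E(U)-\rho\ge-O(1).
\end{equation}
Lemma~\ref{lem:runs}(3) also shows that in the first phase
\begin{equation}\label{eq:weight}
 W(U)\ge-O(1)\quad\text{once pairs are unavailable.}
\end{equation}

If at any time $|U|=O(1)$, then~\eqref{eq:budget} bounds $\rho$ and all unplaced targets. We may then stop, with no exceptional pole. By~\eqref{eq:apex}, this covers the loss of the apex.

\smallskip\noindent\emph{The end of the first phase.}
We claim that if threes are still available, then either $|U|=O(1)$ or
\begin{equation}\label{eq:first}
 \parbox{.8\linewidth}{no unplaced target exceeds ten, $9$ and $10$ are scarce, there is at most one pole, and if there is one then $7$ and $8$ are scarce.}
\end{equation}

Suppose there is no apex. Run A1 shows that $9$ and $10$ are scarce. If one of $1,2,4,5,6,7,8$ or the pairs is available, then A2, A4 and A5 give~\eqref{eq:first}. Otherwise~\eqref{eq:weight} gives $n_3(U)\le n_{\ge11}(U)+O(1)$, and so
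\[
 E(U)\le-\sum_{k\ge11}(k-9)n_k(U)+O(1).
\]
By~\eqref{eq:budget}, $n_{\ge11}(U)=O(1)$, and therefore $|U|=O(1)$.

Suppose there is an apex. Run A5 shows that $1$ and $7$ are scarce. If one of $2,4,5,6$ or the pairs is available, then A3 and A4 give~\eqref{eq:first}. Otherwise $n_3(U)\le n_{\ge8}(U)+O(1)$. Since $\rho\ge|U|-O(1)$ by~\eqref{eq:apex},
\[
 E(U)-\rho\le2n_3(U)-\sum_{k\ge8}(k-5)n_k(U)+O(1)\le-\sum_{k\ge8}(k-7)n_k(U)+O(1).
\]
Again $|U|=O(1)$. This proves the claim. Once~\eqref{eq:first} holds, no later run creates a pole, so it continues to hold.

\smallskip\noindent\emph{The end of the second phase.}
Suppose there is no apex. Run B1 shows that $6$ is scarce. If threes are available, then~\eqref{eq:first} holds, and B1 shows that $7$ and $8$ are scarce. If threes are scarce and one of $1,2,4,5$ is available, then B2 leaves no target above six, and B4 or B5 leaves at most one pole. If all of $1,\ldots,5$ are scarce, then~\eqref{eq:budget} gives $|U|=O(1)$. In the first two cases declare any remaining pole exceptional. If it exists, B5 shows that $1$ and $5$ are scarce, and its residual is below $\max\{|U|,30\}$.

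Suppose there is an apex. Then $1$ and $5$ are scarce by B5. If $2$ or $4$ is available, B3 and B4 leave no target above five and no other pole. If threes are available, then~\eqref{eq:first} holds and B5 shows that $6$ is scarce. In both cases the apex serves as the exceptional pole, by~\eqref{eq:apex}. Otherwise all of $1,\ldots,5$ are scarce. Then $E(U)\le O(1)$, so~\eqref{eq:budget} and~\eqref{eq:apex} give $|U|=O(1)$.
\end{proof}

\section{Completing the realization}\label{sec:complete}
In both proofs we reserve some vertices before applying Proposition~\ref{prop:partial}. The bounds in that proposition do not depend on the size of the reserve, so a sufficiently large constant reserve can pay for every repair.

\subsection{Repairs with one small degree}
For $k=1,\ldots,5$ let $H_k$ be $K_2$, $K_3$, $K_4$, the octahedron and the icosahedron respectively. By Owens's classification~\cite{owens}, a simple $k$-regular planar graph of order $m$ exists whenever $1\le k\le5$, $m\ge16$ and $km$ is even.

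\begin{proof}[Proof of Theorem~\ref{th:slack}]
Let $M$ be a large even constant and $C=9M$. Since $E\le n_1+2n_2+3n_3+2n_4+n_5$, some $k\le5$ occurs at least $M$ times. Reserve $M$ copies. This lowers each of $n$, $E$ and $E+W$ by at most $3M$, so Proposition~\ref{prop:partial} applies to the other entries.

Suppose there is an exceptional pole. For $j=2,3,4$ in turn, take the largest even number of unplaced vertices of target $j$ that does not exceed its current residual. If this number is at least four, form on them a perfect matching, a cycle or a ladder respectively. Join all these vertices to the vertex of the pole. The three graphs are outerplanar, so each cone is a planar graph attached at one vertex. Double the two end rungs of the ladder to complete its degrees, and mark the two added edges. Afterwards either the residual is at most three or fewer than four vertices of each of these targets remain. In both cases the residual is $O(1)$, by Proposition~\ref{prop:partial}(3).

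Next use disjoint copies of $H_1,\ldots,H_5$ to place all but $O(1)$ of the remaining entries. Put the rest in the outer face as isolated vertices, with residuals equal to their targets. The total residual is now $O(1)$. It is even, since the sum of all targets outside the reserve is even. Every bounded hole has even total, and hence so does the outer face.

Pair consecutive units of residual along each boundary walk by noncrossing marked edges. At most one unit remains on each component of the outer boundary. Pair these by marked edges between different components. We have a plane multigraph with the required degrees. Remove each auxiliary vertex by joining its six edge ends in three consecutive pairs, mark the resulting edges, and discard any closed curve without a vertex. There are still only $O(1)$ marked edges, and the unmarked edges form a simple graph.

For each marked edge $xy$, take a copy of $H_k$ from the reserve and an edge $uv$ in it. Replace $xy$ and $uv$ by $xu$ and $yv$. This also applies when $x=y$, and it leaves a simple planar graph. If $M$ is large enough, the number $m$ of unused reserve vertices is at least $16$. As $km$ is even, they form one more $k$-regular planar graph.
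\end{proof}

\subsection{Closing the holes}
Without slack in Euler's inequality, every hole must be triangulated.

\begin{lemma}\label{lem:rings}
Suppose that a nonempty sound partial realization has $\rho=O(1)$. By adding $O(1)$ vertices of degrees five, six and seven, we can extend its skeleton to a simple triangulation of the sphere in which all residuals are met.
\end{lemma}
\begin{proof}
Draw each component on its own sphere, so that it has at least two holes and all of them are disks. In a hole with residuals $r_i$, draw a new cycle of length $L=\sum_i(r_i-1)\ge3$. Join corner $i$ to $r_i$ consecutive vertices of the cycle, with consecutive corners sharing one vertex. At least two residuals exceed one, so $r_i\le L$. No two consecutive residuals equal one, so a new vertex meets $a\in\{1,2,3\}$ consecutive corners. These lie at distinct vertices, because the skeleton is simple with minimum degree at least two. The graph thus remains simple. Give the new vertex target $a+4$. The remaining hole is a cycle with all residuals two.

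In the next such ring every vertex has $a=2$. Give one of them target five or seven, using five only if $L\ge4$, and give the others target six. The resulting hole is open. One more ring produces a cycle of length $L-1$ or $L+1$ with all residuals two. We can therefore reach $L=6$ in every hole.

Two such hexagons can be joined by a band of twelve triangles, which meets all their residuals. Join the components in a chain in this way. Close each remaining hole by a ring of six fives and a central six.
\end{proof}

A $P$-step replaces one front vertex by a neighbour. In a tube of $P$-steps, the successive occupants of the three front positions thus form three disjoint induced paths, its \emph{strands}.

\begin{lemma}\label{lem:strands}
Let $G$ be a $3$-connected graph containing a tube of $P$-steps from a triangle $\tau$ to a triangle $\tau'$. Suppose the rest of $G$ consists of two nonempty parts with no edge between them, attached only to $\tau$ and only to $\tau'$ respectively. Delete tube edges outside $\tau$, $\tau'$ and the strands, keeping all degrees at least three. The resulting graph is $3$-connected.
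\end{lemma}
\begin{proof}
Each part together with its triangle is $3$-connected, since it is cut off from $G$ by a clique. After the removal of two vertices these two graphs remain connected, and an untouched strand joins them. A tube vertex that cannot reach either triangle along its strand lies between the two removed vertices. It has a third neighbour, which lies on an untouched strand.
\end{proof}

\subsection{The exact criterion}
\begin{proof}[Proof of Theorem~\ref{th:exact}]
Necessity follows from Proposition~\ref{prop:necessary}. For sufficiency let $M$ be a large constant and $C=3M$. Reserve $M$ copies of each of $5,6,7$. This preserves $E$ and leaves $W\ge0$ and $\Delta\le n$. Apply Proposition~\ref{prop:partial} to the other entries. We take the auxiliary sixes, and all later repair vertices, from the reserve.

\smallskip\noindent\emph{Setting aside the surplus.}
Repeat the following operation while it is possible and the current list has $E\ge30$. If there is an exceptional pole, set aside two unplaced vertices of the same target $2$, $3$ or $4$, and lower the residual of the pole and the target of its vertex by two. Once its residual is at most $20$, it is no longer exceptional. If there is no exceptional pole, set aside six unplaced vertices of the same target at most five.

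Each operation lowers both $E$ and $E(U)-\rho$ by the same even number, at most $18$. It preserves the conclusions of Proposition~\ref{prop:partial}, whose second and third assertions give $E(U)-\rho\ge|U|-O(1)$. So the process ends with $|U|=O(1)$, whichever of the two conditions stops it, and then $\rho=O(1)$. Let $d^*$ be the remaining list, including the reserve. The number $E(d^*)$ is even and at least $12$.

\smallskip\noindent\emph{Inserting the unused entries.}
Add a new component consisting of a plain start on three sixes, followed by three steps $P_6$. Call its initial triangle $\sigma$. If fours were set aside at the exceptional pole, make a plain start in that corner followed by two steps $P_5$, and call its initial triangle $\sigma'$. The corner had residual at least $19$ and keeps at least six, so the partial realization stays sound. Close all holes by Lemma~\ref{lem:rings}.

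A triangulation with attached leaves and twos has $E=12$. The unused entries of $d^*$ therefore have $E$-value $E(d^*)-12$. Cut the triangulation along $\sigma$. We can insert there any sequence of steps from the state $(1,2,3)$ to itself, gluing the far side to the new front and reflecting it if necessary. Each row below is such a sequence.
\[
\begin{array}{l|l}
 \text{Entries placed}&\text{Steps, from left to right}\\ \hline
 (k,5^{k-6}),\ k\ge6&P_kP_5^{\,k-6}\\
 (7,1)&P_6\text{ with a leaf at the new vertex}\\
 (7^2,2)&P_6P_6\text{ with a two joined to both new vertices}\\
 (7^3,6,3)&P_7P_7P_6Q_7\\
 (7^2,4)&P_7P_7P_4
\end{array}
\]
For example, the fourth row passes through $(1,2,4)$, $(1,3,4)$ and $(2,3,3)$. Every row has $E$-value zero. Use one row for each unused entry outside $\{5,6,7\}$. This needs $O(1)$ reserve vertices, so it is possible when $M$ is large. The fives now outnumber the sevens by $E(d^*)-12$. Use the first row for all remaining sixes and sevens. An even number of fives is left.

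\smallskip\noindent\emph{Restoring the surplus.}
After these rows insert one step $P_6$ for each five still unplaced, including those set aside, and for each four set aside in a group of six. Delete the edge between two consecutive new vertices to make two fives, and the triangle on three consecutive new vertices to make three fours. Likewise, insert at $\sigma'$ one step $P_5$ for each four set aside at the pole. Each step preserves the two small residuals $1,2$ and returns one unit of degree to the vertex of the pole. Pair these new vertices consecutively and delete the edge in each pair.

None of the deleted edges lies on a strand. The steps made before closing the holes ensure that none lies on the last triangle of its tube. If there are no ones or twos, two applications of Lemma~\ref{lem:strands} show that the graph is still $3$-connected.

Draw the attachments. For each three set aside at the pole, subdivide an edge that shares a face with the vertex of the pole but is not incident with it, and join the new vertex to that vertex. Restore the other threes two at a time, by subdividing two edges of a face and joining the new vertices. Both operations preserve $3$-connectivity~\cite{bg}. Finally, the twos set aside at the pole form triangles with its vertex, and the other ones and twos form copies of $K_2$ and $K_3$.
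\end{proof}

After a counting sort, each step of a run takes constant time. So does the test for the apex, since there are $O(1)$ corners and the largest unplaced target can be maintained in linear total time. The repairs have bounded size and the remaining insertions are local. Both constructions therefore take $O(n)$ time.

\section{Added entries and typical lists}\label{sec:consequences}
Zhang and Tian write $T(h)$ for the least number of twos whose addition makes $h$ planaric. For graphic lists of length $p$, minimum degree at least three and sum $6p-12$, deciding $T(h)\le p/29-1$ is NP-complete~\cite{zt}, and the maximum of $T(h)$ is $\lfloor(p-4)/2\rfloor$ when $p\ge8$~\cite{zt2}. The lists in this class with $W\ge0$ need only a bounded number of twos.

\begin{corollary}
Let $h$ have length $p\ge3$, minimum degree at least three, maximum $\Delta$, even sum $H$ and $W\ge0$. Then
\[
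 T(h)=\max\{0,\ H/2-3p,\ \Delta-p\}+O(1).
\]
\end{corollary}
\begin{proof}
The list $(h,2^t)$ has length $p+t$ and $E=6p-H+2t$. Proposition~\ref{prop:necessary} and the bound $\Delta<p+t$ give the lower estimate. Theorem~\ref{th:slack} gives the upper one.
\end{proof}

Sixes leave $E$ unchanged and raise both $n$ and $W$. Theorem~\ref{th:exact} therefore gives the following form of Eberhard's theorem.

\begin{corollary}
Let $p_k$, for $3\le k\le\Delta$ and $k\ne6$, be nonnegative integers with $\sum(6-k)p_k=12$ and $p_5,p_7\ge C$. A simple convex polyhedron with $p_k$ faces of each size $k$ exists for every integer
\[
 p_6\ge C+\max\Bigl\{0,\ \ p_3-\tfrac12p_5-\sum_{k\ge7}p_k,\ \ \Delta-\sum_{k\ne6}p_k\Bigr\}.
\]
\end{corollary}

\begin{corollary}\label{cor:almost}
Among the multisets of $n$ integers that are all at least four and sum to $6n-12$, the proportion realized by sphere triangulations tends to one.
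\end{corollary}
\begin{proof}
Subtracting four identifies these multisets with the partitions of $m=2n-12$ into at most $n$ parts. Let $\pi$ be the partition function. By the Hardy--Ramanujan formula~\cite{hr}, the partitions of $m$ with at least $C$ parts equal to each of $1,2,3$ number $\pi(m-6C)\sim\pi(m)$. Those whose largest part or number of parts exceeds $n-C-4$ number $O(n\,\pi(n+C))=o(\pi(m))$. Theorem~\ref{th:exact} applies to all the others in the first family.
\end{proof}

We have not computed the constants. For lists without threes, the two theorems leave undecided only those with $\Delta>n-C$, and those with $12\le E<C$ in which one of $5,6,7$ occurs fewer than $C$ times. Both ranges contain obstructions. Besides $(5^{14})$, the list $(n-1,4^{n-1})$ is never planaric, since deleting its universal vertex would leave a cubic outerplanar graph.

\paragraph{Open problem.}
Can planaric lists without threes be recognized in polynomial time in these two remaining ranges?

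\appendix
\section{Construction of the runs}\label{app:runs}
We prove Lemma~\ref{lem:runs}. Call the member of the supply other than the stacked threes the \emph{filler}. No start or step below uses more than ten vertices of one target.

\subsection{Periodic tubes: A1 and B1}
Let $6\le k\le10$. The third power of the path on $\mathbb Z$ triangulates a cylinder, with faces $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. For $s=0,\ldots,5$ consider the faces
\[
 \{i,i+1,i+3\},\qquad\{i+2,i+4,i+5\},\qquad i\equiv s\pmod 6 .
\]
These six families partition the faces, and each family partitions the vertices. Stacking threes in $k-6$ families gives every integer degree $k$.

Keep the vertices $0,\ldots,6m-1$ and the threes in the faces they span. The triangle $012$ bounds a hole, and the last triangle is the front. The missing neighbours give residuals at least $3,2,1$ at each end, and at most seven. At the first end the six families contribute $0,1,2,3,1,2$ further units respectively. For $k=6,\ldots,10$ choose the sets of families
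\[
 \varnothing,\quad\{0\},\quad\{0,2\},\quad\{0,2,5\},\quad\{0,1,2,4\},
\]
so that the total there is even. The run starts with $m=1$, and each step raises $m$ by one. It uses $2m(k-6)-O(1)$ threes, which is at least $6m-O(1)$ when $k\ge9$.

\subsection{Tubes on a class: A2 and B2}
Take the targets of the class in nondecreasing order, beginning with the lead. Below, $k$ and $k'$ denote the next ones to be placed.

\paragraph{Run B2.}
Use a plain start. With filler five, apply $P_5:(1,2,z)\mapsto(1,2,z-1)$ until $z=3$, then apply $P_k$, and repeat.

Each other filler takes $(1,y,z)$ to $(1,y-1,z-1)$. We use a leaf at each of the two vertices, a two on their edge, or the step $P_4$. Suppose the state is $(1,2,z)$ with $3\le z\le k-3$, as it is initially. The step $P_k$ gives $(1,z-1,k-3)$, and $z-3$ filler steps give $(1,2,k-z)$. Since $3\le k-z\le k-3\le k'-3$, we can repeat.

\paragraph{Run A2 with filler $1$, $2$ or $4$.}
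Use a cubic start. Suppose the state is $(2,3,z)$ with $5\le z\le k-4$, as it is initially. The step $Q_k$ gives $(2,z-2,k-4)$ and a channel between the last two vertices. Lower their residuals together $z-5$ times, by leaves, by twos or by fours in the channel. The state becomes $(2,3,k+1-z)$, and $5\le k+1-z\le k-4\le k'-4$.

\paragraph{Run A2 with the other fillers.}
Call $(2,y,z)$ \emph{good} if $y,z\ge3$ and $y+z\ge8$, and order it so that $y\le z$. A cubic start is good. If $y\le4$, we can choose the side of the stacked three so that $Q_j$ lowers $y$ to two. This gives
\begin{equation}\label{eq:good}
 (2,y,z)\longmapsto(2,\ y+z-5,\ j-4).
\end{equation}
The result is good for every $j\ge11$.

For filler $f\in\{7,8\}$, use~\eqref{eq:good} with $j=f$ if $y+z\ge10$, and with $j=k$ otherwise. In both cases the new state is good and again has $y\le4$.

For sixes, pairs and fives, use~\eqref{eq:good} with $j=k$ whenever $y\le4$. When $y\ge5$, the following moves lead to a good state under the stated condition.
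\[
\begin{array}{l|l|l|l}
 \text{Filler}&\text{Move}&\text{New state}&\text{Condition}\\ \hline
 6&Q_6&(2,y-1,z-2)&y+z\ge11\\
 \text{pairs}&\text{a pair on the front edge}&(2,y-2,z-2)&y+z\ge12\\
 5&Q_5P_5&(2,y-2,z-3)&y+z\ge13
\end{array}
\]
The condition can fail only at $(y,z)=(5,5),(5,6),(5,7),(6,6)$. At $(5,5)$ use
\[
 (2,5,5)\xrightarrow{\ Q_k\ }(3,4,k-4)\xrightarrow{\ R_{k'}\ }(2,k-6,k'-5).
\]
In the other failing cases the filler is five and $z\in\{6,7\}$, or it is the pairs and $z=6$. Apply $Q_k$ to obtain $(y-1,z-2,k-4)$. One pair, or two fives and a three in the channel, lowers $z-2$ to two and $k-4$ by at most three. The resulting state is good because $y-1\ge4$ and $k-7\ge4$.

\subsection{Tubes at one pole: A3, A5, B3 and B5}
With filler one, attach leaves at the pole. For A5 with eights, use a cubic start and repeat~\eqref{eq:good} with $j=8$. After the first step this takes $(2,4,z)$ to $(2,4,z-1)$.

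In all other runs at one pole, every three is stacked in a face at the vertex of the pole. Omitting the residual of the pole, the steps become
\[
 P_k:(1,y)\mapsto(y-1,k-3),\qquad Q_k:(2,y)\mapsto(y-1,k-4).
\]
For A5 with sevens, repeat $Q_7$ from $(2,3)$. For B5 with fives, repeat $P_5$ from $(1,2)$. For B5 with sixes and threes, repeat
\[
 (1,2)\xrightarrow{P_6}(1,3)\xrightarrow{P_6}(2,3)\xrightarrow{Q_6}(2,2)\xrightarrow{Q_6}(1,2).
\]
For B3, the step $P_k$ takes $(1,2)$ to $(1,k-3)$. Return to $(1,2)$ by $k-5$ steps $P_4$, or by $k-5$ twos on the edge from the new vertex to the apex.

For A3, the step $Q_k$ takes $(2,3)$ to $(2,k-4)$. A two on the edge to the apex, a four in the channel or the step $Q_6$ lowers the second residual by one, so each of these fillers returns to $(2,3)$. A pair on that edge, or two fives and a three in the channel, lowers it by two. For odd $k$ this also returns to $(2,3)$. For even $k$ stop at $(2,4)$ and apply $Q_{k'}$, which gives $(3,k'-4)$. Since $k'$ is even too, the filler leads to $(3,2)$.

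\subsection{Strips between two poles: A4 and B4}
Let the prescribed pole lie at $a$. If its component has another pole, take the next one along the outer boundary walk, and draw an arc between the two close to that part of the walk. Otherwise draw an arc to a pole of another component. Let $b$ be the vertex at the other end. At each end the arc divides the corner in two. One part receives residual four or five, and the other stays on the outer face and keeps the rest. If a bounded hole is cut off, it contains no pole. We make its total residual even by the choice between four and five, after including the start described next.

For twos or pairs, the arc becomes the edge $ab$ and the fillers are attached along it. If $ab$ is already an edge, omit the arc and use that edge.

For filler $f\in\{4,5,6\}$, replace the arc by a path $p_1\ldots p_m$ whose vertices are all joined to $a$ and $b$. Stack a three in the face $ap_ip_{i+1}$ for no $i$, for every odd $i$ or for every $i$, according as $f$ is four, five or six. Start with $m=2$ and add two path vertices in each step. The inner path vertices have degree $f$. Each end vertex has one corner in a hole, with residual one if $f\le5$ and two if $f=6$. It lies between two corners with residual at least four.

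\subsection{The four properties}
Every front above has at most one residual equal to one and total residual at least six. Every corner obtained by dividing a pole has residual at least four, also at the end of a run. Indeed, a start takes at most eleven units from a pole and a step takes at most four. All boundary walks therefore stay open. New poles occur only on fronts, which lie on the outer face. The other conditions of soundness were checked at the starts. A step does not change the number of corners of holes, so properties~1 and~2 follow.

In A2, A3 and A5, every entry of target at least six other than the lead is placed by a $Q$-step or an $R$-step. The fives come in groups of two with a three. Together with the counts for the periodic tubes and the strips, this gives property~3. In a central run every entry placed is adjacent to the vertex of the prescribed pole, which gives property~4.\qed

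\end{document}
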